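\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpn}{\mathbb{F}_p^{n}}
\newcommand{\PP}{\mathbb{P}}

\title{A short entropy proof of the polynomial bound\\ for arithmetic $k$-cycle removal in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fox, Lov\'asz and Sauermann showed that Green's arithmetic $k$-cycle removal lemma holds in $\Fpn$ with a polynomial bound, for every prime $p$ and every $k\geq 3$. We give a short proof of their theorem, with the same exponent and the same starting point, the triangle case due to Fox and Lov\'asz. We take a random $k$-cycle of maximum entropy subject to its marginals, and apply the triangle case to the pair of entries that is most nearly determined by the others. No induction on $k$, degree regularization or case analysis is needed.
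\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_k$ be subsets of an abelian group. A tuple $(x_1,\dots,x_k)\in X_1\times\dots\times X_k$ whose entries sum to zero is called a \emph{$k$-cycle}, or a \emph{triangle} if $k=3$. Green \cite{green} showed that, as for cycles in graphs, a small number of $k$-cycles can be destroyed by a small number of deletions.

\begin{theo}[\cite{green}]\label{theo-green}
Given $k\geq 3$ and $0<\eps<1$, there is $\delta>0$ with the following property. If subsets $X_1,\dots,X_k$ of a finite abelian group $G$ have fewer than $\delta|G|^{k-1}$ $k$-cycles, then all of these can be destroyed by removing fewer than $\eps|G|$ elements from each $X_i$.
\end{theo}

Green's argument gives a tower-type bound for $1/\delta$. So does the reduction to graph removal by Kr\'al, Serra and Vena \cite{ksv}, even with the improvement of Fox \cite{fox}. Much more is known for $G=\Fpn$. From now on $p$ is a fixed prime and $N=p^n$. Define $0<c_{p,3}<1$ by
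\[
p^{1-c_{p,3}}=\inf_{0<t<1}\frac{1+t+\dots+t^{p-1}}{t^{(p-1)/3}},
\qquad\text{and put}\qquad D=\frac{1}{c_{p,3}},\qquad C_{p,k}=(k-2)D+1.
\]
Two $k$-cycles are \emph{disjoint} if they differ in each of the $k$ positions. Building on the polynomial method of \cite{clp,eg,blasiak}, Fox and Lov\'asz settled the case of triangles.

\begin{theo}[{\cite[Theorem 3]{foxlovasz}}]\label{theo-triangle}
Suppose that $t=\gamma N$ pairwise disjoint triangles in $\Fpn$ are given, and let $X_i$ be the set of their $i$-th entries. Then $X_1\times X_2\times X_3$ contains at least $\gamma^{D+1}N^2$ triangles.
\end{theo}

Since $|X_3|=\gamma N$, it follows (for $t\geq 1$) that some point of $X_3$ is the third entry of at least $\gamma^DN$ of these triangles. This is the form in which we use the theorem.

Our purpose is to give a new proof of the extension to all $k$, which is due to Fox, Lov\'asz and Sauermann.

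\begin{theo}[{\cite[Theorem 1.3]{fls}}]\label{theo-main}
Let $k\geq 3$, $0<\eps<1$ and $X_1,\dots,X_k\su\Fpn$. If $X_1\times\dots\times X_k$ contains fewer than $\eps^{C_{p,k}}N^{k-1}$ $k$-cycles, then all of these can be destroyed by removing fewer than $\eps N$ elements from each $X_i$.
\end{theo}

As in \cite{fls}, it follows quickly from a counting statement.

\begin{theo}[\cite{fls}]\label{theo-count}
Let $k\geq 3$, $0<\eps<1$ and $X_1,\dots,X_k\su\Fpn$. If $X_1\times\dots\times X_k$ contains at least $\eps N$ pairwise disjoint $k$-cycles, then it contains at least $\eps^{C_{p,k}}N^{k-1}$ $k$-cycles.
\end{theo}

One would like to turn each $k$-cycle into the triangle $(x_1,x_2,x_3+\dots+x_k)$ and apply Theorem \ref{theo-triangle}. The obstacle is that disjoint $k$-cycles need not give disjoint triangles. For example, in the $4$-cycles $(x,x,x,x)$ in $\mathbb{F}_2^n$, any two entries sum to zero. The proof in \cite{fls} is an induction on $k$ that starts from Theorem \ref{theo-triangle}. Each step first deletes points of large degree by an iterative process. A case analysis of the partial tuples with too many extensions then yields a family of cycles in which entries can be merged by summation. Finally, a power trick removes the logarithmic losses.

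We keep the idea of merging entries, and replace the rest by an extremal choice. A \emph{random $k$-cycle} is a random variable $Z=(Z_1,\dots,Z_k)$ with entries in $\Fpn$ that always sum to zero. Its \emph{marginals} are the distributions of the individual entries $Z_i$. We write $H$ for Shannon entropy.

\begin{propo}\label{propo-entropy}
Let $k\geq 3$ and $0<\eps<1$, and let $Z$ be a random $k$-cycle with $H(Z_i)\geq\log(\eps N)$ for all $i$. Suppose that $Z$ has maximum entropy among all random $k$-cycles with the same marginals. Then
\[
H(Z)\geq \log(\eps N)+(k-2)\log(\eps^DN).
\]
\end{propo}

To prove this, we choose the pair of entries whose entropy conditioned on all the others is smallest. This choice serves two purposes. It forces the sum of the pair to have entropy at least $\log(\eps N)$, which removes the obstacle above. It also means that the bound obtained for this pair from the triangle case holds for every pair, so that the chain rule finishes the proof.

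The tools have been used before. Distributions of maximum entropy with prescribed marginals appear in the constructions of multicolored sum-free sets by Kleinberg, Sawin and Speyer \cite{kss} and by Lov\'asz and Sauermann \cite{ls}, and the latter paper also uses an entropy inequality to control intersecting $k$-cycles. These constructions limit how far the exponent in Theorem \ref{theo-main} could be lowered, a question raised in \cite{fls} that we do not address. We translate Theorem \ref{theo-triangle} into a statement about entropy by applying it to typical sequences, following Ruzsa \cite{ruzsa} (see also Lau and Nair \cite{launair}), and then passing to a random coordinate, as is standard in information theory \cite{ck}. This translation plays the role of the power trick in \cite{foxlovasz,fls}.

Section \ref{sect-propo} proves Proposition \ref{propo-entropy} using the entropy form of Theorem \ref{theo-triangle}, which is derived in Section \ref{sect-lemma}. Section \ref{sect-theo} deduces Theorems \ref{theo-main} and \ref{theo-count}.

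\textit{Notation.} Logarithms and entropies are taken to base $2$. We write $[m]=\{1,\dots,m\}$ and $Z_I=(Z_i)_{i\in I}$. All random variables take finitely many values. Besides Theorem \ref{theo-triangle}, we use only basic facts about entropy (see \cite{ck}): it satisfies the chain rule, is subadditive, does not increase under further conditioning, depends continuously on the distribution, and is at most the logarithm of the size of the support, with equality for uniform distributions.

\section{Proof of Proposition \ref{propo-entropy}}\label{sect-propo}

The triangle case enters through the following lemma, which is proved in the next section.

\begin{lem}\label{lem-triangle}
Let $0<\eps<1$, and let $Y$ be a random triangle with $H(Y_i)\geq\log(\eps N)$ for $i=1,2,3$. Then some random triangle $Y'$ with the same marginals satisfies $H(Y'_1\mid Y'_3)\geq\log(\eps^DN)$.
\end{lem}

Let $Z$ be as in Proposition \ref{propo-entropy}, and set
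\[
\rho=\min_{i\neq j}H(Z\mid Z_{[k]\setminus\{i,j\}}).
\]
By symmetry, we may assume that the minimum is attained at $\{i,j\}=\{1,2\}$. Any $k-1$ entries of $Z$ determine the remaining one, so $H(Z_i\mid Z_{[k]\setminus\{i,j\}})=H(Z\mid Z_{[k]\setminus\{i,j\}})\geq\rho$ for all $i\neq j$. Conditioning on fewer entries cannot decrease the entropy, and hence
\begin{equation}\label{eq-step}
H(Z_i\mid Z_I)\geq\rho\qquad\text{whenever } i\notin I\text{ and }|I|\leq k-2.
\end{equation}
The chain rule now gives
\[
H(Z)=H(Z_1)+\sum_{i=2}^{k-1}H(Z_i\mid Z_{[i-1]})\geq\log(\eps N)+(k-2)\rho.
\]
It remains to show that $\rho\geq\log(\eps^DN)$. Let $R=(Z_3,\dots,Z_k)$ and $S=Z_3+\dots+Z_k$, and consider the random triangle $Y=(Z_1,Z_2,S)$.

\begin{claim}\label{claim-resample}
Every random triangle $Y'$ with the same marginals as $Y$ satisfies $H(Y'_1\mid Y'_3)\leq\rho$.
\end{claim}

\begin{proof}
Sample $R$. If its entries sum to $s$, sample $(Z'_1,Z'_2)$ from the distribution of $(Y'_1,Y'_2)$ conditioned on $Y'_3=s$. Since $S$ is distributed as $Y'_3$, this is well defined, and $(Z'_1,Z'_2,S)$ is distributed as $Y'$. Thus $Z'=(Z'_1,Z'_2,R)$ is a random $k$-cycle with the same marginals as $Z$. By the maximality of $H(Z)$,
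\[
H(R)+H(Y'_1\mid Y'_3)=H(Z')\leq H(Z)=H(R)+\rho.\qedhere
\]
\end{proof}

Taking $Y'=Y$ in the claim gives $H(Z_1\mid S)\leq\rho$, while \eqref{eq-step} gives $H(Z_1\mid Z_2)\geq\rho$. The pairs $(Z_1,S)$ and $(Z_1,Z_2)$ determine each other, so they have equal entropy. Therefore
\[
H(S)=H(Z_2)+H(Z_1\mid Z_2)-H(Z_1\mid S)\geq H(Z_2)\geq\log(\eps N).
\]
So Lemma \ref{lem-triangle} applies to $Y$. For the random triangle $Y'$ that it provides, Claim \ref{claim-resample} yields
\[
\rho\geq H(Y'_1\mid Y'_3)\geq\log(\eps^DN),
\]
and Proposition \ref{propo-entropy} follows.\qed

\section{Proof of Lemma \ref{lem-triangle}}\label{sect-lemma}

Let $\mu_i$ be the distribution of $Y_i$. We view elements of $\Fp^{nm}$ as words of length $m$ with letters in $\Fpn$, and let $m\to\infty$ with $n$, $\eps$ and $Y$ fixed. Let $T_i$ be the set of words with letters in the support of $\mu_i$ in which each letter $g$ has relative frequency within $m^{-1/3}$ of $\mu_i(g)$.

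Concatenating $m$ independent copies of $Y$ gives three random words $W_1,W_2,W_3$ with sum zero. By Chebyshev's inequality, $(W_1,W_2,W_3)\in T_1\times T_2\times T_3$ with probability $1-o(1)$. Moreover, uniformly over $w\in T_i$,
\[
\PP(W_i=w)=\prod_{g:\,\mu_i(g)>0}\mu_i(g)^{m\mu_i(g)+O(m^{2/3})}=2^{-mH(Y_i)+o(m)}\leq(\eps N)^{-m}2^{o(m)}.
\]
Take a maximal family of pairwise disjoint triangles in $T_1\times T_2\times T_3$, and write its size as $\gamma N^m$. Every triangle in $T_1\times T_2\times T_3$ agrees with a member of the family in one of the three positions. The union bound therefore gives
\[
1-o(1)\leq 3\gamma N^m\cdot(\eps N)^{-m}2^{o(m)},\qquad\text{so}\qquad\gamma\geq\eps^m2^{-o(m)}.
\]
By Theorem \ref{theo-triangle} in $\Fp^{nm}$, some word $w\in T_3$ is the third entry of at least $\gamma^DN^m\geq(\eps^DN)^m2^{-o(m)}$ triangles in $T_1\times T_2\times T_3$. Fix this $w$, and let $(A,B,w)$ be one of these triangles chosen uniformly at random. Since $A$ determines $B$, we have $H(A)\geq m\log(\eps^DN)-o(m)$.

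Now choose $J\in[m]$ uniformly and independently of $(A,B)$. The $J$-th letters $(A_J,B_J,w_J)$ form a random triangle in $\Fpn$. By the definition of $T_i$, its $i$-th marginal is within $m^{-1/3}$ of $\mu_i$ at every point. As $w_J$ is a function of $J$,
\[
H(A_J\mid w_J)\geq H(A_J\mid J)=\frac1m\sum_{j=1}^mH(A_j)\geq\frac{H(A)}{m}\geq\log(\eps^DN)-o(1).
\]
By compactness, the distributions of $(A_J,B_J,w_J)$ converge along a subsequence to that of a random triangle $Y'$. Its marginals are $\mu_1,\mu_2,\mu_3$, and $H(Y'_1\mid Y'_3)\geq\log(\eps^DN)$ by continuity.\qed

\section{Proof of Theorem \ref{theo-main} and Theorem \ref{theo-count}}\label{sect-theo}

\begin{proof}[Proof of Theorem \ref{theo-count}]
Choose one of the $t\geq\eps N$ disjoint $k$-cycles uniformly at random. Its $i$-th entry is uniform on a $t$-element subset of $X_i$, and so has entropy $\log t\geq\log(\eps N)$. Among all random $k$-cycles with these marginals, let $Z$ have maximum entropy; the maximum exists by compactness. Every value of $Z$ is a $k$-cycle in $X_1\times\dots\times X_k$. By Proposition \ref{propo-entropy}, the number of such $k$-cycles is at least
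\[
2^{H(Z)}\geq\eps N\cdot(\eps^DN)^{k-2}=\eps^{C_{p,k}}N^{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
We argue as in \cite{foxlovasz,fls}. By the hypothesis and Theorem \ref{theo-count}, a maximal family of pairwise disjoint $k$-cycles in $X_1\times\dots\times X_k$ has fewer than $\eps N$ members. For each $i$, remove their $i$-th entries from $X_i$. A surviving $k$-cycle would be disjoint from every member of the family, contradicting maximality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blasiak} J.~Blasiak, T.~Church, H.~Cohn, J.~A.~Grochow, E.~Naslund, W.~F.~Sawin, and C.~Umans, \emph{On cap sets and the group-theoretic approach to matrix multiplication}, Discrete Anal. 2017, Paper No.~3.

\bibitem{clp} E.~Croot, V.~F.~Lev, and P.~P.~Pach, \emph{Progression-free sets in $\mathbb{Z}_4^n$ are exponentially small}, Ann. of Math. (2) \textbf{185} (2017), 331--337.

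\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed., Cambridge University Press, 2011.

\bibitem{eg} J.~S.~Ellenberg and D.~Gijswijt, \emph{On large subsets of $\mathbb{F}_q^n$ with no three-term arithmetic progression}, Ann. of Math. (2) \textbf{185} (2017), 339--343.

\bibitem{fox} J.~Fox, \emph{A new proof of the graph removal lemma}, Ann. of Math. (2) \textbf{174} (2011), 561--579.

\bibitem{foxlovasz} J.~Fox and L.~M.~Lov\'asz, \emph{A tight bound for Green's arithmetic triangle removal lemma in vector spaces}, Adv. Math. \textbf{321} (2017), 287--297. arXiv:1606.01230.

\bibitem{fls} J.~Fox, L.~M.~Lov\'asz, and L.~Sauermann, \emph{A polynomial bound for the arithmetic $k$-cycle removal lemma in vector spaces}, J. Combin. Theory Ser. A \textbf{160} (2018), 186--201. arXiv:1709.04440.

\bibitem{green} B.~Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

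\bibitem{kss} R.~Kleinberg, W.~F.~Sawin, and D.~E.~Speyer, \emph{The growth rate of tri-colored sum-free sets}, Discrete Anal. 2018, Paper No.~12. arXiv:1607.00047.

\bibitem{ksv} D.~Kr\'al, O.~Serra, and L.~Vena, \emph{A combinatorial proof of the removal lemma for groups}, J. Combin. Theory Ser. A \textbf{116} (2009), 971--978.

\bibitem{launair} C.~W.~Lau and C.~Nair, \emph{Information inequalities via ideas from additive combinatorics}, 2023, arXiv:2312.11017.

\bibitem{ls} L.~M.~Lov\'asz and L.~Sauermann, \emph{A lower bound for the $k$-multicolored sum-free problem in $\mathbb{Z}_m^n$}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 55--103. arXiv:1804.08837.

\bibitem{ruzsa} I.~Z.~Ruzsa, \emph{Sumsets and entropy}, Random Structures Algorithms \textbf{34} (2009), 1--10.

\end{thebibliography}

\end{document}
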